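\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[The nine sets from one virial functional]{The nine-set classification for the cubic NLS in 3D\\ from one virial functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
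Nakanishi and Schlag showed that radial solutions of the focusing cubic Schr\"odinger equation in three dimensions, with energy at most slightly above that of the ground state, fall into nine classes: in each time direction they scatter, blow up, or are trapped by the ground state. We give a short proof which follows two real quantities along the flow, the $L^4$ norm and one localized virial. It needs no unstable eigenfunctions, modulation equations, ejection lemma or profile decomposition, and it does not presuppose the theory below the ground state. One clause of their theorem is obtained with a restriction. The set of data which blow up in both time directions is shown to be open only where the virial changes sign along the solution. The original argument for this clause tacitly uses a hypothesis of the same kind.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The focusing cubic equation
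\begin{equation}\label{NLS}
i\p_tu+\Delta u+|u|^2u=0,\qquad x\in\R^3,
\end{equation}
is locally well-posed in $H^1$, see Cazenave~\cite{Caz} and Tao~\cite{Tao}. On its maximal interval $(T_-,T_+)$, a solution conserves
\[
M(u)=\tfrac12\|u\|_2^2,\qquad E(u)=\tfrac12\|\na u\|_2^2-\tfrac14\|u\|_4^4 .
\]
It \emph{blows up} forward if $T_+<\infty$. It \emph{scatters} forward if $T_+=\infty$ and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$. The standing wave $e^{it}Q$ does neither. Here $Q$ is the ground state, the unique positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, see Kwong~\cite{Kw}.

By scaling we may fix $M(u)=M(Q)$. Holmer, Roudenko~\cite{HR} proved, by the method of Kenig, Merle~\cite{KM}, that radial solutions with $E(u)<E(Q)$ either scatter or blow up. Dodson, Murphy~\cite{DoM} simplified the scattering part by combining a virial--Morawetz estimate with a criterion of Tao~\cite{Tao2}. The case $E(u)=E(Q)$ was settled by Duyckaerts, Roudenko~\cite{DR1}, after Duyckaerts, Merle~\cite{DM}. Nakanishi, Schlag~\cite{NS} then went slightly above this level. To state their result, let $\HH=H^1_{\rm rad}(\R^3)$ and
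\begin{gather*}
\HH^\e=\{u\in\HH\mid M(u)E(u)<M(Q)(E(Q)+\e^2)\},\\
\HH^\e_1=\{u\in\HH^\e\mid M(u)=M(Q)\},\\
\cS=\{e^{i\theta}Q\mid\theta\in\R\},\qquad d(u)=\operatorname{dist}_{H^1}(u,\cS).
\end{gather*}
The two quantities on which our proof rests are, with $r=|x|$,
\begin{equation}\label{rhoV}
\rho(u)=\frac{\|u\|_4^4}{\|Q\|_4^4},\qquad
V(u)=\Im\int_{\R^3}\frac{r}{1+\e r}\,\bar u\,u_r\,dx .
\end{equation}

\begin{thm}\label{main}
There are constants $\e_0,D>0$ such that the following holds for $0<\e\le\e_0$. Call $u$ \emph{trapped} forward if $T_+=\infty$ and $d(u(t))\le D\e$ for all large $t$, and similarly backward.
\begin{enumerate}
\item[(a)] In each time direction, a solution with data in $\HH^\e_1$ does exactly one of three things: it scatters, it blows up, or it is trapped. All nine resulting sets of data are infinite. We number them as follows.
\[
\begin{array}{l|ccc}
\text{forward}\ \backslash\ \text{backward}&\text{scattering}&\text{blowup}&\text{trapped}\\ \hline
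\text{scattering}&(1)&(3)&(6)\\
\text{blowup}&(4)&(2)&(8)\\
\text{trapped}&(5)&(7)&(9)
\end{array}
\]
\item[(b)] The sets $(1)$, $(3)$, $(4)$ are open in $\HH^\e_1$. So is the part of $(2)$ on which $t\mapsto V(u(t))$ changes sign. This part contains every solution of type $(2)$ which ever comes within distance $\e$ of $\cS$.
\item[(c)] Let $X$ be any of $\HH^\e_1$, $\HH^\e$, $\HH$, $H^1$. The data in $X$ which scatter forward form an open, pathwise connected subset of $X$. This subset contains a curve tending to infinity in $H^1$. Except for $X=\HH^\e_1$, which does not contain $0$, the curve can be taken to start at $0$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{NS}, where the equation is written for $\bar u$, with one exception. That theorem asserts that \emph{all} of $(2)$ is open, and we do not prove this. The argument given in \cite{NS} for this clause also needs the virial to change sign, a property which is not established there; see Remark~\ref{gap}. We do not discuss the further result \cite[Theorem 1.2]{NS}, which identifies the trapped set with a center-stable manifold by a separate local analysis.

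The proof in \cite{NS} decomposes $u$ along the eigenfunctions of the linearized flow and derives an ejection lemma from the modulation equations. It then splices this lemma with variational bounds and two virial estimates into a one-pass theorem, which forbids a return to $\cS$. Scattering is proved afterwards by induction on the energy, starting from \cite{HR}. The same scheme is used in the most recent result of this type that we know of, by Guo, Nakanishi~\cite{GN}.

Here the one-pass theorem is kept, but all of these steps are replaced by two estimates:
\begin{itemize}
\item the static bound $d(u)\lesssim\e+|1-\rho(u)|$ (Lemma~\ref{dist});
\item the fact that $\dot V$ has the sign of $1-\rho$ as soon as $|1-\rho|\gg\e$, with a lower bound on its size (Lemma~\ref{mono}).
\end{itemize}
By the first, $d$ and $V$ are $O(\e)$ on the neck $|1-\rho|\lesssim\e$. By the second, a solution which has moved away from the neck has accumulated too much virial to come back. Moreover, $\dot V\gtrsim\e\|u\|_5^5$ outside the neck on the side $\rho<1$. One integration in time then bounds the critical norm $L^5_{t,x}$, so that even Tao's criterion is unnecessary.

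Several ingredients are borrowed. Saturated virial weights go back to Ogawa, Tsutsumi~\cite{OT}. The idea of a one-pass theorem, the weight in \eqref{rhoV} and the identity \eqref{vir2} are from \cite{NS}, where this weight is used on the scattering side. Controlling the time integral of the distance to $\cS$ by a virial is the device of \cite{DM,DR1} at the threshold energy. Avoiding concentration compactness by a virial--Morawetz bound is the idea of \cite{DoM}, and the passage from such a bound to $L^5_{t,x}$ by radial decay is classical for the defocusing equation, see \cite{Tao}. The explicit examples in Lemma~\ref{chirp} are due to Duyckaerts, Roudenko~\cite{DR2}; we include a proof.

Section~\ref{s:ground} proves the static bound, and Section~\ref{s:onepass} the virial estimate and the one-pass theorem. Section~\ref{s:fate} treats solutions which avoid the neck, and Section~\ref{s:proof} completes the proof. The only results quoted without proof are the classical facts listed at the start of Section~\ref{s:ground} and in the appendices. Implicit constants never depend on $\e$ or on $u$.

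\section{The ground state and the distance estimate}\label{s:ground}

Let $q=\|Q\|_2^2$ and $\|f\|_{H^1}^2=\|f\|_2^2+\|\na f\|_2^2$. We use the compactness of the embedding $\HH\subset L^4$, see Strauss~\cite{St}, and the following properties of $Q$, see Weinstein~\cite{W1,W2} and \cite{Kw,CGNT}.
\begin{enumerate}
\item[(Q1)] $Q$ is a Schwartz function, $\|\na Q\|_2^2=3q$ and $\|Q\|_4^4=4q$. Thus $E(Q)=q/2$.
\item[(Q2)] $Q$ maximizes $\|f\|_4^4/(\|f\|_2\|\na f\|_2^3)$ on $H^1\setminus\{0\}$. Every radial maximizer is of the form $cQ(\alpha x)$ with $c\in\C$, $\alpha>0$.
\item[(Q3)] On radial functions, $L_+=-\Delta+1-3Q^2$ has trivial kernel and exactly one negative eigenvalue, counted with multiplicity.
\end{enumerate}

Put $K(u)=\|\na u\|_2^2-\frac34\|u\|_4^4$. By the definitions,
\begin{equation}\label{alg}
\|\na u\|_2^2=2E(u)+2q\rho(u),\qquad K(u)=2E(u)-q\rho(u).
\end{equation}
In particular $\|u\|_{H^1}^2\lesssim1+\rho(u)$ on $\HH^\e_1$ for $\e\le1$, and $\rho\to\infty$ at a blowup time. If $\|u\|_2\le\|Q\|_2$, then (Q2) says that $\|\na u\|_2^2\ge3q\rho^{2/3}$, where $\rho=\rho(u)$. For such $u$ we obtain
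\begin{align}
E(u)&\ge e(\rho):=q\big(\tfrac32\rho^{2/3}-\rho\big),\label{Elow}\\
K(u)&\ge(1-\rho^{1/3})\|\na u\|_2^2\ge3q(\rho^{2/3}-\rho)\qquad\text{if }\rho\le1.\label{Klow}
\end{align}
The function $e$ attains its strict maximum $e(1)=E(Q)$ at $\rho=1$.

\begin{lem}\label{dist}
If $0<\e\le1$ and $u\in\HH^\e_1$, then $d(u)\lesssim\e+|1-\rho(u)|$.
\end{lem}

\begin{proof}
Let $\eta=\e+|1-\rho(u)|$. Since $d(u)\lesssim1+\eta$ by \eqref{alg}, we may assume that $\eta$ is small.

Then $d(u)$ is small too. Indeed, along any sequence $u_n$ with $\eta_n\to0$ we have $\|u_n\|_4\to\|Q\|_4$ and, by \eqref{alg}, $\limsup\|\na u_n\|_2\le\|\na Q\|_2$. A subsequence converges weakly in $H^1$ and strongly in $L^4$. Its limit $u_\infty$ satisfies
\[
\|u_\infty\|_4=\|Q\|_4,\qquad\|u_\infty\|_2\le\|Q\|_2,\qquad\|\na u_\infty\|_2\le\|\na Q\|_2 .
\]
By (Q2) both inequalities are equalities. Hence the convergence is strong, and $u_\infty\in\cS$.

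The operator $P=3(1-\Delta)^{-1}Q^2$ is compact, positive and self-adjoint on $\HH$, with $(Pf,f)_{H^1}=3\int Q^2|f|^2$ and $PQ=3Q$. Let $\sigma$ be its largest eigenvalue on the orthogonal complement of $Q$, with eigenfunction $g$. If $\sigma=1$, then $L_+g=0$. If $\sigma>1$, then $L_+$ is negative definite on the span of $Q$ and $g$. So $\sigma<1$ by (Q3).

After a phase rotation, $u=Q+w$ with $\|w\|_{H^1}=d:=d(u)$. By minimality $(w,Q)_{H^1}=\int wQ^3$ is real. Thus $w=aQ+f$ with $a\in\R$ and $(f,Q)_{H^1}=0$, whence
\[
\rho(u)-1=4a+O(d^2),\qquad 3\int Q^2|w|^2\le12qa^2+\sigma d^2 .
\]
Since $Q$ is a critical point of $E+M$ and $M(u)=M(Q)$,
\begin{align*}
\e^2>E(u)-E(Q)&=\tfrac12d^2-\tfrac12\int Q^2\big(3(\Re w)^2+(\Im w)^2\big)+O(d^3)\\
&\ge\tfrac12(1-\sigma)d^2-6qa^2-O(d^3).
\end{align*}
Therefore $d^2\lesssim\eta^2+d^3$, and the last term is absorbed because $d$ is small.
\end{proof}

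\section{The virial estimate and the one-pass theorem}\label{s:onepass}

For constants $A,B\ge1$ to be chosen, define the neck and the two exit regions by
\begin{align*}
\cN&=\{u\in\HH^\e_1\mid |1-\rho(u)|\le A\e\},\\
\Omega_\pm&=\{u\in\HH^\e_1\mid \pm(1-\rho(u))>A\e,\ \pm V(u)>B\e\}.
\end{align*}

\begin{thm}\label{onepass}
There are constants $A,B,D\ge1$ and $\e_0>0$ such that for $0<\e\le\e_0$:
\begin{enumerate}
\item[(i)] $\Omega_+$ and $\Omega_-$ are invariant under the forward flow.
\item[(ii)] If a solution satisfies $u(t_0)\in\cN$ and $d(u(t_1))\ge D\e$ for some $t_1>t_0$, then $u(t_1)\in\Omega_+\cup\Omega_-$.
\end{enumerate}
\end{thm}

The constants will be fixed in the order $A,B,D,\e_0$. The first comes from the following lemma.

\begin{lem}\label{mono}
If $A$ is large enough and $\e$ is small enough, then every solution in $\HH^\e_1$ satisfies
\begin{align}
\dot V&\le-q(\rho-1)&&\text{whenever }\rho\ge1+A\e,\label{mono-}\\
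\dot V&\gtrsim(1-\rho)\|u\|_5^5&&\text{whenever }\rho\le1-A\e.\label{mono+}
\end{align}
\end{lem}

To prove it, let $\chi=(1+\e r)^{-1}$ and $h=\dv(x\chi)=\chi^2+2\chi$. Note that
\[
\chi_r=-\e\chi^2,\qquad(r\chi)_r=\chi^2,\qquad1-\chi=\e r\chi,\qquad h_r=-2\e\chi^2(1+\chi).
\]
For a radial $H^2$ solution, $\dot V=-\Re\int(\Delta\bar u+|u|^2\bar u)(2r\chi u_r+hu)\,dx$. Integration by parts gives the localized virial identity
\begin{equation}\label{vir1}
\dot V=\int\Big[2\chi^2|u_r|^2+h_r\Re(\bar uu_r)-\tfrac12h|u|^4\Big]dx .
\end{equation}
Both $V$ and the right-hand side are continuous on $H^1$. So \eqref{vir1} extends to radial $H^1$ solutions by approximation of the data.

\subsection{The side $\rho>1$}
We have $\chi\le1$, $|h_r|\le4\e$ and $3-h=(1-\chi)(3+\chi)\le4\e r$. Hence, by the radial bound \eqref{rad},
\[
\dot V\le2K(u)+4\e\|u\|_2\|\na u\|_2+2\e\big\|r|u|^2\big\|_\infty\|u\|_2^2\le2K(u)+C\e\|u\|_{H^1}^2 .
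\]
For $\rho\ge1+A\e$, \eqref{alg} gives $K(u)\le-q(\rho-1)+2\e^2$ and $\|u\|_{H^1}^2\lesssim\rho$. Thus $\dot V\le-2q(\rho-1)+C\e\rho$. This proves \eqref{mono-}, since
\begin{equation}\label{erho}
\e\rho\le(\e+A^{-1})(\rho-1).
\end{equation}

\subsection{The side $\rho<1$}
Put $v=\chi u$, so that $v_r=\chi u_r-\e\chi^2u$. Then
\[
2\chi^2|u_r|^2+h_r\Re(\bar uu_r)=2|v_r|^2-\e^2r\chi^3\,\p_r|u|^2-2\e^2\chi^4|u|^2 .
\]
Since $\dv(x\chi^3)=3\chi^4$, the identity \eqref{vir1} becomes
\begin{equation}\label{vir2}
\dot V=2K(v)+\e^2\int\chi^4|u|^2\,dx-\frac12\int(h-3\chi^4)|u|^4\,dx .
\end{equation}
Here $h-3\chi^4=\chi(1-\chi)(2+3\chi+3\chi^2)\le8\e r\chi^2$. By \eqref{rad}, the last integral is at most
\[
8\e\big\|r|v|^2\big\|_\infty\|u\|_2^2\lesssim\e\|\na v\|_2^2 .
\]
Because $|v|\le|u|$, we may apply \eqref{Klow} to $v$, and $\rho(v)\le\rho=\rho(u)$. This gives $K(v)\ge\frac13(1-\rho)\|\na v\|_2^2$. For $1-\rho\ge A\e$ with $A$ large, we conclude that
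\[
\dot V\ge\tfrac13(1-\rho)\|\na v\|_2^2 .
\]
Finally, we have the pointwise identity
\[
|u|^5=r|u|\cdot r|v|^2\cdot\big|(r^{-1}+\e)u\big|^2 .
\]
By \eqref{rad} and Hardy's inequality, $\|u\|_5^5\lesssim\|u\|_{H^1}^3\|\na v\|_2^2$. Since $\|u\|_{H^1}\lesssim1$ for $\rho\le1$, this proves \eqref{mono+} and the lemma. \qed

\subsection{Proof of Theorem~\ref{onepass}}
Fix $A$ as in Lemma~\ref{mono}, and so large that every $u\in\HH^\e_1$ with $d(u)\le\e$ lies in $\cN$. Write $u=e^{i\theta}(Q+w)$ with $\|w\|_{H^1}=d(u)$. Since $Q$ is real and $r\chi\le\min(r,\e^{-1})$,
\[
|V(u)|=\Big|\Im\int r\chi\,(Qw_r+\bar wQ_r+\bar ww_r)\,dx\Big|\lesssim d(u)+\e^{-1}d(u)^2 .
\]
By Lemma~\ref{dist} we can therefore fix $B$ such that
\begin{equation}\label{neck}
d(u)\le B\e\quad\text{and}\quad|V(u)|\le B\e\qquad\text{for all }u\in\cN .
\end{equation}

(i) For a solution starting in $\Omega_\pm$, the quantity $\pm V$ is nondecreasing until the solution reaches $\cN$. By \eqref{neck} it never does.

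(ii) Let $\tau,L$ be the constants in the local stability estimate \eqref{lip}, and take $D>LB$. By (i) and \eqref{neck} we may decrease $t_1$ so that $d(u(t_1))=D\e$. Suppose that $LD\e$ is small. Applying \eqref{lip} first from time $t_1$ and then from time $t$, we get
\[
L^{-1}D\e\le d(u(t))\le LD\e\qquad\text{for }t\in I:=[t_1-\tau,t_1].
\]
So $u$ avoids $\cN$ on $I$. We may take $t_0$ to be the last time before $t_1$ with $u(t_0)\in\cN$, and then $I\subset(t_0,t_1]$. On $(t_0,t_1]$ the sign $s$ of $1-\rho$ is constant, and $sV$ is nondecreasing.

On $I$ we have $\|u\|_5\ge\frac12\|Q\|_5$. Also $|1-\rho|>\e$, so Lemma~\ref{dist} gives $|1-\rho|\gtrsim d(u)\ge L^{-1}D\e$. By Lemma~\ref{mono}, $s\dot V\ge cD\e$ on $I$, with $c>0$ independent of $D$ and $\e$. Hence
\[
sV(u(t_1))\ge-B\e+c\tau D\e .
\]
Fix $D$ so large that the right-hand side exceeds $B\e$, and then take $\e_0$ small. This gives $u(t_1)\in\Omega_s$. \qed

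\medskip
We decrease $\e_0$ once more, so that
\begin{equation}\label{half}
d(u)\le D\e\implies\tfrac12<\rho(u)<2 .
\end{equation}

\section{Scattering and blowup away from the neck}\label{s:fate}

\begin{prop}\label{fate}
Let $u$ be a solution in $\HH^\e_1$ with $u(t)\notin\cN$ for $t_0\le t<T_+$.
\begin{enumerate}
\item[(i)] If $\rho(u(t_0))<1$, then $u$ scatters forward, and $\int_{t_0}^\infty\|u\|_5^5\,dt\lesssim\e^{-2}$.
\item[(ii)] If $\rho(u(t_0))>1$, then $u$ blows up forward, and $T_+-t_0\lesssim\e^{-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
The sign of $1-\rho$ is constant on $[t_0,T_+)$, and by \eqref{alg}
\[
\e^2V^2\le\|u\|_2^2\|\na u\|_2^2\lesssim1+\rho .
\]
In case (i), $u$ is bounded in $H^1$, so $T_+=\infty$. Integrating \eqref{mono+} gives $\e\int_{t_0}^\infty\|u\|_5^5\,dt\lesssim\sup|V|\lesssim\e^{-1}$. Lemma~\ref{scat}(i) now yields scattering.

In case (ii), \eqref{mono-} and \eqref{erho} give $-\dot V\gtrsim\e\rho\gtrsim\e(1+\e^2V^2)$. Thus the bounded quantity $\arctan(\e V)$ decreases at a rate $\gtrsim\e^2$.
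\end{proof}

In passing we recover the dichotomy of \cite{HR}.

\begin{cor}\label{below}
Let $u(0)\in\HH$, $M(u)=M(Q)$ and $E(u)<E(Q)$. Then $u$ scatters forward if $\rho(u(0))<1$, and blows up forward if $\rho(u(0))>1$.
\end{cor}

\begin{proof}
By \eqref{Elow}, $\rho(u(t))$ stays outside a fixed neighborhood of $1$. Apply Proposition~\ref{fate} with $\e$ small enough.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{s:proof}

The symmetry $u(t)\mapsto\bar u(-t)$ exchanges the two time directions. Complex conjugation preserves $M,E,\rho,d$ and changes the sign of $V$.

\subsection{The trichotomy}
If $u$ avoids $\cN$ from some time on, it scatters or blows up by Proposition~\ref{fate}. Otherwise it meets $\cN$ at some time $t_0$ and, by Theorem~\ref{onepass}(i), never enters $\Omega_\pm$. Then $d(u(t))<D\e$ on $[t_0,T_+)$ by Theorem~\ref{onepass}(ii). So $T_+=\infty$ and $u$ is trapped. The three cases are exclusive, by \eqref{half} and because scattering implies $\rho\to0$.

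\subsection{Openness}
Forward scattering is an open condition in $H^1$, by Lemma~\ref{scat}(ii),(iii) and continuous dependence. In particular $(1)$ is open. For blowup we have the following.

\begin{lem}\label{open}
Every solution which meets the relatively open set
\[
\cU=\{u\in\HH^\e_1\mid\rho(u)>2,\ V(u)<0\}
\]
blows up forward. Conversely, let $u$ be a solution in $\HH_1^\e$ which blows up forward. If $u(t)\in\cN$ or $V(u(t))\le0$ for some $t\in(T_-,T_+)$, then $u$ meets $\cU$. Consequently all data in $\HH_1^\e$ near $u(0)$ blow up forward.
\end{lem}

\begin{proof}
Let $u(t_1)\in\cU$, and suppose that $u(t_0)\in\cN$ for some $t_0>t_1$. By \eqref{half} and Theorem~\ref{onepass}(ii), applied to $\bar u(-t)$, we get $\bar u(t_1)\in\Omega_-$. Then $V(u(t_1))>0$, a contradiction. So $u$ avoids $\cN$ after $t_1$, and blows up by Proposition~\ref{fate}.

Conversely, if $u$ blows up forward, then $\rho>2$ near $T_+$. If $u$ meets $\cN$, then $u(t)\in\Omega_-$ near $T_+$ by Theorem~\ref{onepass}(ii). If it does not, then $V$ is strictly decreasing on $(T_-,T_+)$ by \eqref{mono-}. Under either hypothesis, therefore, $V<0$ near $T_+$. The last statement follows by continuous dependence.
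\end{proof}

Along a solution of type $(3)$ or $(4)$, $\rho$ tends to $0$ at one end and to $\infty$ at the other, so the solution meets $\cN$. Hence $(3)$ and $(4)$ are open.

If $u$ is of type $(2)$ and $V(u(t))$ takes both signs, then the lemma applies to $u(t)$ and to $\bar u(-t)$. The sign change also persists under perturbation. Finally, a solution of type $(2)$ which comes within distance $\e$ of $\cS$ meets $\cN$. Then both $u(t)$ and $\bar u(-t)$ meet $\cU$, so $V$ takes both signs. This proves (b).

\subsection{The nine sets are infinite}
Consider the functions
\[
f_{\la,b}(x)=e^{ib|x|^2/2}\la^{3/2}Q(\la x),\qquad\la>0,\quad b\in\R .
\]
They have mass $M(Q)$, and they belong to $\cN$ when $(\la,b)$ is close to $(1,0)$. The next lemma is contained in \cite{DR2}. We derive it from the pseudo-conformal law of Ginibre, Velo~\cite{GV}.

\begin{lem}\label{chirp}
Let $u(0)=f_{\la,b}\in\HH^\e_1$ with $(\la,b)\ne(1,0)$. If $\la\le1$ and $b\ge0$, then $u$ scatters forward. If $\la\ge1$ and $b\le0$, then $u$ blows up forward.
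\end{lem}

\begin{proof}
We have $\rho(f_{\la,b})=\la^3$ and $E(f_{\la,0})=e(\la^3)$. So Corollary~\ref{below} covers $b=0$. Let $b\neq0$. On the interval $J=\{t\in[0,T_+)\mid1+2bt>0\}$, put
\[
\beta=\frac b{1+2bt},\qquad\tilde u=e^{-i\beta|x|^2/2}u,\qquad y=E(\tilde u)-E(Q).
\]
Then $y(0)\le0$. Also $\rho(\tilde u)=\rho(u)=:\rho$, so $y\ge e(\rho)-e(1)$ by \eqref{Elow}. With $W=\Im\int\bar u\,x\cdot\na u\,dx$,
\begin{equation}\label{tilde}
\|\na\tilde u\|_2^2=\|\na u\|_2^2-2\beta W+\beta^2\|xu\|_2^2 .
\end{equation}
From $\dot\beta=-2\beta^2$ and the virial identities \eqref{glassey} we get $\dot y=-2\beta K(\tilde u)$. Since $K(\tilde u)=2y+q(1-\rho)$ by \eqref{alg}, this can be written as
\begin{equation}\label{pc}
\frac d{dt}\big[(1+2bt)^2y\big]=-2q(1+2bt)\,b(1-\rho).
\end{equation}

We have $b(1-\rho)>0$ for small $t>0$. This is clear if $\la\ne1$. If $\la=1$, then $\p_t|u|^2=-2b\dv(xQ^2)$ at $t=0$, which gives $\dot\rho(0)=-6b$. At a first positive time in $J$ with $\rho=1$, \eqref{pc} would give $y<0$, contradicting $y\ge e(\rho)-e(1)$. Hence
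\[
b(1-\rho)>0\quad\text{and}\quad y<0\qquad\text{on }J\setminus\{0\}.
\]

Let $b<0$. If $T_+>1/(2|b|)$, then \eqref{tilde} gives $y\to+\infty$ as $t\uparrow1/(2|b|)$. This is impossible, so $u$ blows up.

Let $b>0$. Then $\rho<1$ for $t>0$, so $T_+=\infty$. By \eqref{Klow}, $y$ is decreasing. Thus $e(\rho)-e(1)\le y(1)<0$ for $t\ge1$, which keeps $\rho$ away from $1$. If $u$ were trapped, then $\rho>\frac12$ for large $t$, and \eqref{Klow} would bound $K(\tilde u)$ below by a positive constant. Since $\int_0^\infty\beta\,dt=\infty$, we would get $y\to-\infty$, whereas $y\ge-e(1)$. So $u$ scatters, by the trichotomy.
\end{proof}

The backward behavior of $f_{\la,b}$ is the forward behavior of $\overline{f_{\la,b}}=f_{\la,-b}$. Take $\delta>0$ so small that $f_{\la,b}\in\cN$ on the circle $(\la-1)^2+b^2=\delta^2$. By Lemma~\ref{chirp},
\[
f_{1-\delta,0}\in(1),\qquad f_{1+\delta,0}\in(2),\qquad f_{1,\delta}\in(3),\qquad f_{1,-\delta}\in(4).
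\]
Forward scattering and forward blowup are both relatively open conditions in $\cN$. Hence any path in $\cN$ which joins the two contains a forward trapped point.

On the quarter circle $\la\le1$, $b\le0$, all data scatter backward, so this arc contains a point of $(5)$. On the quarter circle $\la\ge1$, $b\ge0$, all data blow up backward, so this arc contains a point of $(7)$. The conjugates of these points lie in $(6)$ and $(8)$. Varying $\delta$ gives infinitely many data in each of $(1)$--$(8)$.

The set $(9)$ contains the circle $\cS$, which completes the proof of (a). It also contains other points. For small $\delta$, join $f_{1-\delta,0}$ to $f_{1+\delta,0}$ by a path of real-valued functions in $\cN\setminus\cS$. A forward trapped point of this path is real, hence also trapped backward.

\subsection{The scattering set}
Openness was shown above. Let $u(0)\in X$ scatter forward. The flow joins $u(0)$ to $g=u(T)$ within the scattering set. By Lemma~\ref{scat}(iii), for some $\Lambda$ and all large $T$,
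\begin{equation}\label{good}
\|g\|_{H^1}<\Lambda,\qquad Z(g)<\nu(\Lambda),
\end{equation}
and, if $u(0)\in\HH^\e$, also
\begin{equation}\label{good2}
\tfrac12M(g)\|\na g\|_2^2<M(Q)(E(Q)+\e^2).
\end{equation}
Condition \eqref{good} implies forward scattering, and for radial $g$ condition \eqref{good2} implies $g\in\HH^\e$. Both are preserved by $g\mapsto sg$ for $0\le s\le1$. This joins $g$ to $0$ and proves connectedness for $X\neq\HH^\e_1$.

For $X=\HH^\e_1$ we use instead $g^\la=\la^{3/2}g(\la\,\cdot)$ with $0<\la\le1$, for which
\[
M(g^\la)=M(g),\qquad\|\na g^\la\|_2=\la\|\na g\|_2,\qquad Z(g^\la)=\la^{1/2}Z(g).
\]
This deformation preserves \eqref{good} and \eqref{good2} as well. Given two such functions $g_0,g_1$, join them by any path $g_s$ in $\{g\in\HH\mid M(g)=M(Q)\}$. For small $\la$, all the $g_s^\la$ satisfy \eqref{good} and \eqref{good2}. So $g_0$, $g_0^\la$, $g_1^\la$, $g_1$ are successively joined within the scattering set.

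Finally, a solution of type $(3)$, followed back to its blowup time, is a curve in the scattering set which tends to infinity in $H^1$. This proves (c), and the theorem. \qed

\begin{rem}\label{gap}
Let $u(0)$ be a point of $(2)$ which is not interior. By Lemma~\ref{open} and Corollary~\ref{below}, $E(u)\ge E(Q)$, the solution never meets $\cN$, and $V(u(t))$ never vanishes. We have not been able to exclude such points.

They are not excluded by the argument in \cite[Section 6]{NS} either. That argument takes a solution starting near $u(T')$, with $T'$ just before the blowup time. It infers that this solution cannot approach $\cS$, because its localized virial decreases and vanishes on $\cS$. The inference requires the virial to be negative at time $T'$, which is not shown. A large gradient alone is not enough: solutions of type $(7)$ have arbitrarily large gradient at early times, and they do approach $\cS$ afterwards.

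The missing sign would follow from $\int^{T_+}\|\na u\|_2^2\,dt=\infty$, by \eqref{mono-}. However, the local theory gives only $\|\na u\|_2^2\gtrsim(T_+-t)^{-1/2}$. This rate is integrable, and it is the rate of self-similar blowup, cf.~\cite{DS}.
\end{rem}

\appendix
\section{Local theory and scattering}

The following facts can be found in \cite{Caz,Tao}. Data in $H^1$ generate a unique maximal solution, which lies locally in the $H^1$ Strichartz spaces. On compact subintervals of its lifespan it depends continuously on the data. If $T_+<\infty$, then $\|\na u(t)\|_2\to\infty$ as $t\to T_+$. The flow preserves radial symmetry, $H^2$ regularity and the condition $xu\in L^2$. In the last case,
\begin{equation}\label{glassey}
\frac d{dt}\|xu\|_2^2=4W,\qquad\dot W=2K(u),\qquad W=\Im\int\bar u\,x\cdot\na u\,dx .
\end{equation}
On each bounded subset of $H^1$, the flow exists and is Lipschitz in $H^1$ for a uniform time. Comparison with the solutions $e^{i(t+\theta)}Q$ gives constants $\tau>0$, $L\ge1$ such that
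\begin{equation}\label{lip}
d(u(t'))\le1,\quad|t-t'|\le\tau\implies d(u(t))\le L\,d(u(t')).
\end{equation}

Let $Z(f)=\|e^{it\Delta}f\|_{L^5((0,\infty)\times\R^3)}$. The next lemma is standard.

\begin{lem}\label{scat}
\begin{enumerate}
\item[(i)] An $H^1$ solution on $[t_0,\infty)$ which belongs to $L^5([t_0,\infty)\times\R^3)$ scatters forward.
\item[(ii)] For every $\Lambda>0$ there is $\nu(\Lambda)>0$ such that all data with $\|f\|_{H^1}<\Lambda$ and $Z(f)<\nu(\Lambda)$ scatter forward. These conditions are open in $H^1$.
\item[(iii)] If $u$ scatters forward, then $u(T)$ is bounded in $H^1$ and $\|u(T)\|_4+Z(u(T))\to0$ as $T\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The pairs $(\frac{10}3,\frac{10}3)$ and $(5,\frac{30}{11})$ are Strichartz admissible, and $W^{1,30/11}\subset L^5$. In particular $Z(f)\lesssim\|f\|_{H^1}$. On an interval $[t_0,t_1]$ put
\[
S=\|u\|_{L^\infty_tH^1}+\|u\|_{L^{10/3}_tW^{1,10/3}},\qquad Y=\|u\|_{L^5_{t,x}} .
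\]
By H\"older's inequality, $\||u|^2u\|_{L^{10/7}_tW^{1,10/7}}\lesssim Y^2S$. The Strichartz estimates give
\[
S\lesssim\|u(t_0)\|_{H^1}+Y^2S,\qquad Y\le Z(u(t_0))+CY^2S .
\]
For (i), increase $t_0$ until $Y$ is small. Then $S$ is bounded uniformly in $t_1$, and the Duhamel integral converges in $H^1$. For (ii), a continuity argument gives $S\lesssim\Lambda$ and $Y\le2\nu$ up to $T_+$. So $T_+=\infty$ and (i) applies. For (iii), write $u(T)=e^{iT\Delta}u_++o(1)$ in $H^1$. Then $Z(e^{iT\Delta}u_+)^5$ is the tail of a convergent integral, and $\|e^{iT\Delta}u_+\|_4\to0$ by the dispersive estimate and density.
\end{proof}

\section{Radial inequalities}

Besides Hardy's inequality $\|f/r\|_2\le2\|\na f\|_2$, we used that for $f\in\HH$
\begin{equation}\label{rad}
r|f(r)|^2\lesssim\|\na f\|_2^2,\qquad r|f(r)|\lesssim\|f\|_{H^1}.
\end{equation}
Both follow by Cauchy--Schwarz, from
\[
|f(r)|\le\int_r^\infty s^{-1}\cdot s|f'(s)|\,ds,\qquad r^2|f(r)|^2\le2\int_r^\infty|f(s)f'(s)|\,s^2\,ds .
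\]

\end{document}
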